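\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Assumption}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\gam}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mbb}{\mathbb{B}}
\newcommand{\mbx}{\mathbf{X}_n}
\newcommand{\mbz}{\mathbf{Z}_n}
\newcommand{\Op}{O_{\prec}}
\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\tr}{\operatorname{tr}}
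\newcommand{\dist}{\operatorname{dist}}

\title[Efficiency of information criteria for jump diffusions]{Asymptotic efficiency of Akaike-type information criteria for jump diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study model selection for ergodic jump diffusion processes observed at high frequency, when no candidate model needs to be correct. The candidates may be nonlinear and non-nested, their number and dimensions may grow, and the jump kernel may depend on the state. We prove that Akaike's criterion is asymptotically efficient in the sense of Shibata: the Kullback--Leibler loss of the selected fit, measured with the genuine transition density, is asymptotically that of the best fit in the family. For smooth coefficients, every sampling step $h_n=n^{-\eta}$ with $0<\eta<1$ is allowed. We also identify the minimal penalty. Finally, we show that the threshold-based version of the criterion adds an explicit multiple of $nh_n^2$ to the optimal loss, which gives a necessary and sufficient sampling condition for its efficiency.
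\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $d$-dimensional ergodic jump diffusion process
\[
dX_t=A(X_t)dt+B(X_t)dw_t+\int z\,\mu(dt,dz),
\]
where $w$ is a standard Wiener process and the point process $\mu$ has compensator $e^{G(X_{t-},z)}\nu(dz)dt$ for a known finite measure $\nu$. The data are $\mbx=(X_{t_k})_{k=0}^n$, where $t_k=kh_n$, $h_n\to0$ and $T_n=nh_n\to\infty$. Replacing $\al_0=(A,B,G)$ by another triplet $\al=(a,b,g)$ gives another jump diffusion process. A candidate model $\mcm_m$ is a $D_m$-dimensional set of triplets, and $m$ runs over a finite set which may grow with $n$. We do not assume that any $\mcm_m$ contains $\al_0$.

Information criteria have been derived for mixing processes (\cite{UY01}), diffusion processes (\cite{Uch10}) and L\'evy driven models (\cite{EM24}). The closest work is \cite{Ueh25}, which introduces a predictive information criterion (PIC) for jump diffusion processes. It treats finitely many fixed models, all of which contain the truth, under sampling conditions that include $n^{-3/5}\lesssim h_n\lesssim n^{-4/7}$. It proves that PIC estimates the expected genuine log-likelihood without asymptotic bias, and that it selects a redundant model with positive probability. This leaves open whether the selected model predicts well.

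Let $q_\al(x,y)$ be the transition density over one sampling interval, and let $\mbz$ be an independent copy of $\mbx$. The log-likelihood function and the predictive loss are
\[
l_n(\mbx,\al)=\sum_{k=1}^n\log q_\al(X_{t_{k-1}},X_{t_k}),\qquad
K(\al)=E_{\mbz}\big[l_n(\mbz,\al_0)-l_n(\mbz,\al)\big].
\]
Let $\hat\al_m$ be the maximum likelihood estimator in $\mcm_m$. Following Shibata, a selection rule $\hat m$ is called \emph{asymptotically efficient} if
\begin{equation}\label{eff}
\frac{K(\hat\al_{\hat m})}{\min_mK(\hat\al_m)}\cip1 .
\end{equation}
This is the optimality property for which Akaike's criterion (AIC, \cite{Aka74}) is used in prediction. It is classical for least squares in autoregression and linear regression (\cite{Shi80}, \cite{Shi81}, \cite{Li87}, \cite{IW05}). For independent observations, there are results for histograms (\cite{SN21}) and for a Takeuchi-type criterion in nonlinear models (\cite{DDZT21}). For dependent data, oracle inequalities with larger leading constants are known, both for penalized likelihood (\cite{ALR24}) and for least squares estimators of the coefficients of diffusions and jump diffusions (\cite{CGR07}, \cite{Sch14}, \cite{Sch19}). Those inequalities do not determine the right penalty. We are not aware of a proof of \eqref{eff} for the genuine likelihood of discretely observed diffusions, even without jumps.

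We prove \eqref{eff} for AIC, with the drift, the diffusion coefficient and the jump kernel selected together. We also show that half of Akaike's penalty is the minimal one, which is the slope heuristics of \cite{BM07} and \cite{Arl19}. The same proof covers general Markov chains. For the threshold-based criterion, we find the exact price of discretization: its loss is asymptotically the optimal loss plus $c_0nh_n^2$, with an explicit $c_0$.

The main difficulty is that $q_\al$ is not explicit. The usual remedy is to replace it by an approximating density and to sum the errors over the sample, and this is what forces balance conditions between $n$ and $h_n$. We instead compare $\log(q_\al/q_{\al_0})$ with a martingale difference that is linear in $\al-\al_0$. The error is small \emph{relative to} the size of $\al-\al_0$, so it remains negligible after summation however large $n$ is. A second ingredient is a two-sided concentration inequality for the squared norm of a martingale of growing dimension.

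Section \ref{Main} contains the assumptions and the main results. In Section \ref{Example} we apply them to nonparametric estimation of all three coefficients. The proofs are collected in Section \ref{Appendix}.

\section{Main result}\label{Main}

Fix constants $C_0\ge1$, $\delta>0$ and $\rho\in(1/3,1/2)$. The dimension $d$ and the measure $\nu$ are fixed as well. Everything else, including $\al_0$, may depend on $n$. We use the following notation.
\begin{itemize}
\item We write $h=h_n$, $T=T_n$, $\ep=n^{-\delta}$, $r=h^\rho$, $S=b^2$ and $S_0=B^2$.
\item $|\cdot|$ is the Euclidean or Frobenius norm. $C$ and $c$ are positive constants which may change from line to line.
\item $u\prec u'$, or $u=\Op(u')$, means that for every $c>0$ we have $|u|\le n^cu'$ for all large $n$, uniformly in all other variables.
\item For a triplet $v=(v_a,v_b,v_g)$ with $v_b$ symmetric, $\sup|v|$ is the largest of the three uniform norms, and
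\begin{gather*}
|v|_x^2=|v_b(x)|^2+h|v_a(x)|^2+h\int v_g(x,z)^2\nu(dz),\\
|v|_\infty^2=\sup|v_b|^2+h\sup|v_a|^2+h\sup|v_g|^2 .
\end{gather*}
\item For a function $f$, $f^\sharp(x)=r\sup_{|y-x|\le r}|\p f(y)|$. For a triplet, $v^\sharp$ is defined componentwise.
\item With $\pi_0$ the invariant law of $X$, the Fisher norm is
\[
\|v\|^2=\int\Big\{\frac n2|B^{-1}v_b+v_bB^{-1}|^2+T|B^{-1}v_a|^2+T\int v_g^2e^Gd\nu\Big\}d\pi_0 .
\]
Its inner product is $\langle\cdot,\cdot\rangle$, and $N(v)=1+\|v\|$.
\item $P_x$ and $E_x$ refer to the true process $(X,w)$ on $[0,h]$ started at $x$. For a functional $f$ of this segment, $Ef=\int E_xf\,\pi_0(dx)$.
\item $\ell_\al=\log(q_\al/q_{\al_0})(X_0,X_h)$ and $\kappa_\al(x)=-E_x\ell_\al$, so that $K(\al)=n\pi_0(\kappa_\al)$. We put
\[
K_m=\inf_{\al\in\mcm_m}K(\al),\qquad R_m=K_m+\frac{D_m}2,\qquad R^*=\min_mR_m .
\]
\end{itemize}

\subsection{Assumptions}

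Let $L=L_n\ge1$ and $\Phi=\Phi_n\ge1$. Elements of $\bigcup_m\mcm_m$ are called candidates.

\begin{Assumption}[Ergodicity]\label{A:erg}
We have $\int|z|\nu(dz)<\infty$. The process $X$ is stationary, and its $\beta$-mixing coefficient at lag $t$ is at most $C_0e^{-t/C_0}$.
\end{Assumption}

\begin{Assumption}[Coefficients]\label{A:coef}
The truth and all candidates belong to the convex class $\mcc$ of triplets such that $a,b\in C^2$, $g\in C^1$, $b$ is symmetric, and
\[
|a|+|g|\le C_0,\quad C_0^{-1}I_d\le b\le C_0I_d,\quad |\p g|\le C_0L,\quad |\p^ja|+|\p^jb|\le C_0L^j\quad(j=1,2).
\]
\end{Assumption}

\begin{Assumption}[Sampling]\label{A:samp}
$(Lr)^2+\Phi\{h+\nu(|z|\le2r)\}+\Phi\max_mD_m/T\le\ep^2$.
\end{Assumption}

\begin{Assumption}[Comparison of norms]\label{A:norm}
For every candidate $\al$, the difference $v=\al-\al_0$ satisfies
\[
n\big(|v|_\infty^2+|v^\sharp|_\infty^2\big)\le\Phi N(v)^2,\qquad n\int|v^\sharp|_x^2\,\pi_0(dx)\le\ep^2N(v)^2 .
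\]
\end{Assumption}

\begin{Assumption}[Size of the models]\label{A:size}
Each $\mcm_m$ is compact for the uniform norm and, for every $u\in(0,1)$, is covered by $(n/u)^{C_0D_m}$ uniform balls of radius $u$. Each $D_m$ is a positive integer, and at most $n^{C_0D}$ models have $D_m=D$.
\end{Assumption}

Let $\mbb_m=\{\al:\|\al-\al_0\|^2\le D_m/\ep\}$.

\begin{Assumption}[Flatness]\label{A:flat}
If $\mcm_m$ meets $\mbb_m$, there is a $D_m$-dimensional affine space $\mca_m$ of triplets with the following properties.
\begin{enumerate}
\item $n|v|_\infty^2\le\Phi N(v)^2$ for all $v\in\mca_m-\al_0$.
\item In the Fisher norm, each point of $\mcm_m\cap\mbb_m$ is within $\ep\sqrt{D_m}$ of $\mca_m$, and each point of $\mca_m\cap\mbb_m$ is within $\ep\sqrt{D_m}$ of $\mcm_m$.
\end{enumerate}
\end{Assumption}

\begin{Assumption}[Shibata's condition]\label{A:shib}
$\sum_me^{-cR_m}\to0$ for every $c>0$.
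\end{Assumption}

Some comments on these assumptions are in order.
\begin{itemize}
\item $L$ is the highest spatial frequency in the models. For the scalar sieves of Section \ref{Example}, $\Phi$ and $\max_mD_m$ are of order $L$. Up to small powers of $n$, Assumption \ref{A:samp} then says that $L\ll h^{-1/2}$ and $D_m^2\ll T$. The second requirement corresponds to the condition $D_m^2=o(n)$ of \cite{Shi80}. No condition such as $nh^2\to0$ is imposed.
\item Assumption \ref{A:norm} consists of Nikolskii- and Bernstein-type inequalities. It rules out errors that are concentrated where the process hardly goes.
\item Assumption \ref{A:flat} concerns only models whose approximation error is not much larger than their dimension, and part (2) is a curvature condition. Let $\mcm_m=\{\al(\theta):\theta\in\Theta\}$ with $\Theta\subset\R^{D_m}$ convex, and suppose that
\[
\|\al(\theta)-\al(\theta')\|\ge|\theta-\theta'|,\qquad 2\sqrt{D_m}\,\|\p_\theta^2\al[u,u]\|\le\ep^2|u|^2 .
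\]
Suppose also that $\Theta$ contains the ball of radius $2\sqrt{D_m/\ep}$ around some $\theta_*$ with $\al(\theta_*)\in\mbb_m$. By Taylor's formula, the tangent plane at $\theta_*$ satisfies (2). For a fixed smooth identifiable model, with the parameters rescaled by $\sqrt n$ and $\sqrt T$, the second derivative is $O(T^{-1/2})$.
\item If the number of models of dimension $D$ is at most polynomial in $D$, Assumption \ref{A:shib} is equivalent to $R^*\to\infty$. It excludes fixed correct models, for which overfitting has positive probability (\cite{Ueh25}).
\item The bound on $g$ makes all jump kernels comparable. This excludes, for instance, Gaussian jump laws with unknown variance, which \cite{Ueh25} allows. On the other hand, the kernel may depend on the state and have heavy tails.
\end{itemize}

\subsection{Likelihood and quasi-likelihood}

The map $\al\mapsto q_\al(x,y)$ is continuous on $\mcc$ (see Section \ref{P:dens}), so a measurable maximizer $\hat\al_m$ of $l_n(\mbx,\cdot)$ on $\mcm_m$ exists. Let $\hat m$ minimize
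\[
\mathrm{AIC}_m=-2l_n(\mbx,\hat\al_m)+2D_m .
\]
Write $\Delta_kX=X_{t_k}-X_{t_{k-1}}$, and let the subscript $k-1$ denote evaluation at $X_{t_{k-1}}$. The threshold quasi-likelihood function, in the spirit of \cite{SY06} and \cite{OY11}, is
\begin{align*}
\mathbb H_n(\al)={}&-\frac12\sum_{k=1}^n\Big\{\log\det S_{k-1}+\frac1hS_{k-1}^{-1}\big[(\Delta_kX-ha_{k-1})^{\otimes2}\big]\Big\}1_{\{|\Delta_kX|\le r\}}\\
&+\sum_{k=1}^n\Big\{g_{k-1}(\Delta_kX)1_{\{|\Delta_kX|>r\}}-h\int_{|z|>r}e^{g_{k-1}(z)}\nu(dz)\Big\}.
\end{align*}
Let $\tilde\al_m$ maximize $\mathbb H_n$ on $\mcm_m$, and let $\tilde m$ minimize
\[
\mathrm{PIC}_m=-2\mathbb H_n(\tilde\al_m)+2D_m .
\]
Both likelihoods will be compared with the linear score
\begin{equation}\label{score}
s_v=\xi^\top B^{-1}v_b\,\xi-\tr(B^{-1}v_b)+v_a^\top B^{-1}w_h+\int_0^h\!\!\int v_g(X_{s-},z)\tilde\mu(ds,dz).
\end{equation}
Here $\xi=w_h/\sqrt h$, $\tilde\mu$ is the compensated jump measure, and the first three terms are evaluated at $X_0$. Continuous and purely discontinuous martingales are orthogonal, so $E_xs_v=0$ and $nEs_v^2=\|v\|^2$ exactly.

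\subsection{Main result}

We begin with the estimates of the transition density. Put $W=\ep T/\Phi$, so that $W\ge D_m/\ep$ for every $m$. A candidate $\al$ is called \emph{near} if $N(\al-\al_0)^2\le4W$. In particular, the candidates in $\mbb_m$ are near.

\begin{Thm}\label{T:dens}
Suppose that Assumptions \ref{A:erg}--\ref{A:norm} hold. For a candidate $\al$, write $v=\al-\al_0$ and $N=N(v)$. The following hold for large $n$.
\begin{enumerate}
\item We have $N^2\le C(1+K(\al))$ and
\[
K(\al)+nE\ell_\al^2\prec N^2,\qquad \sup_x\big(\kappa_\al(x)+E_x\ell_\al^2\big)\prec1\wedge\frac{\Phi N^2}n .
\]
\item If $\al$ is near, then
\[
nE(\ell_\al-s_v)^2\prec\ep N^2,\qquad K(\al)-\tfrac12\|v\|^2\prec\sqrt\ep\,N^2 .
\]
\item There is a set $\mcg\subset\R^{2d}$ with $\sup_xP_x((X_0,X_h)\notin\mcg)\le n^{-40}$ on which $\ell_\al\prec1$ for all candidates and $\ell_\al\prec\sqrt\ep$ for near candidates. Moreover, $|\ell_\al-\ell_{\al'}|\le n^{-5}$ on $\mcg$ whenever $\sup|\al-\al'|\le n^{-C}$.
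\end{enumerate}
\end{Thm}

The next theorem is our main result. It shows that AIC tracks the loss of all candidate models simultaneously, and hence that it is efficient.

\begin{Thm}\label{T:eff}
Under Assumptions \ref{A:erg}--\ref{A:shib},
\begin{equation}\label{unif}
\max_m\bigg|\frac{K(\hat\al_m)}{R_m}-1\bigg|\cip0,\qquad
\max_m\bigg|\frac{\mathrm{AIC}_m+2l_n(\mbx,\al_0)}{2R_m}-1\bigg|\cip0 .
\end{equation}
Furthermore, both $K(\hat\al_{\hat m})/R^*$ and $\min_mK(\hat\al_m)/R^*$ converge to $1$ in $L^1$. In particular, \eqref{eff} holds and $E[K(\hat\al_{\hat m})]/E[\min_mK(\hat\al_m)]\to1$.
\end{Thm}

The theorem also describes what happens with other penalties.

\begin{Cor}\label{C:pen}
Under Assumptions \ref{A:erg}--\ref{A:shib}, let $m_\lambda$ minimize $-2l_n(\mbx,\hat\al_m)+\lambda D_m$, where $\lambda>0$.
\begin{enumerate}
\item If $\lambda>1$, then
\[
K_{m_\lambda}+\frac{\lambda-1}2D_{m_\lambda}=(1+o_p(1))\min_m\Big\{K_m+\frac{\lambda-1}2D_m\Big\}.
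\]
\item If $\lambda<1$ and some model of the largest dimension $D_{\max}$ has $K_m=o(D_{\max})$, then $D_{m_\lambda}/D_{\max}\cip1$.
\end{enumerate}
\end{Cor}

Thus $\lambda=1$ is the minimal penalty, and twice that value is efficient. Remark \ref{R:rate} shows that no other constant is efficient in general.

Once Theorem \ref{T:dens} is available, the proof of Theorem \ref{T:eff} makes no use of the differential equation. It therefore gives a result for general models as well.

\begin{Thm}\label{T:markov}
Let $(X_k)$ be a stationary Markov chain on a Polish space, for instance an i.i.d.\ sequence, with $\beta$-mixing coefficients at most $C_0e^{-k/C_0}$. Let each $\mcm_m$ be a set of log transition densities $\al$ with $\sup|\al-\al_0|\le C_0$, where $\al_0$ is the true one. Put $h=1$, $T=n$ and
\[
|v|_\infty=\sup|v|,\qquad\|v\|^2=nE\big[\operatorname{Var}(v(X_0,X_1)\mid X_0)\big].
\]
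Suppose that $\Phi\max_mD_m\le\ep^2n$, that $n|\al-\al_0|_\infty^2\le\Phi N(\al-\al_0)^2$ for all candidates, and that Assumptions \ref{A:size}--\ref{A:shib} hold. Then the conclusions of Theorem \ref{T:eff} and Corollary \ref{C:pen} hold.
\end{Thm}

We now turn to PIC, for which the truth has to be a little smoother.

\begin{Assumption}[Smooth truth]\label{A:smooth}
The triplet $\al_0$ does not depend on $n$, and $A,B\in C_b^3$. We have $e^{G(x,z)}\nu(dz)=f(x,z)dz$ for a bounded $C^2$ function $f$ with $\int\sup_x|\p^jf(x,z)|dz<\infty$ for $j\le2$. Finally, $\Phi R^*\le\ep^2T$.
\end{Assumption}

Let $\mathcal L^c=A\cdot\nabla+\frac12\tr(S_0\nabla^2)$, and define
\[
\Gamma=\frac12\big(\mathcal L^cS_0+(\p A)S_0+S_0(\p A)^\top\big),\qquad
c_0=\frac14\int\tr\big[(S_0^{-1}\Gamma)^2\big]d\pi_0 .
\]
Let $\beta$ be the symmetric solution of $B\beta+\beta B=\Gamma$, and put $\beta_n=(0,h\beta,0)$. Then $\frac12\|\beta_n\|^2=c_0nh^2$. The following condition says that the relevant models are rich enough to reproduce this discretization bias.
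\begin{itemize}
\item[(T)] There are triplets $\beta_n'$ with $\|\beta_n'-\beta_n\|^2=o(nh^2)$ such that, for every $C$ and all large $n$, we have $\al+t\beta_n'\in\mcm_m$ whenever $|t|\le1$, $\al\in\mcm_m$ and $\|\al-\al_0\|^2\le C(R^*+nh^2)$.
\end{itemize}

\begin{Thm}\label{T:pic}
Suppose that Assumptions \ref{A:erg}--\ref{A:shib} and \ref{A:smooth} hold. If $nh^2=o(R^*)$, or if (T) holds, then
\[
\frac{K(\tilde\al_{\tilde m})}{R^*+c_0nh^2}\cip1 .
\]
In particular, if (T) holds and $c_0>0$, then $K(\tilde\al_{\tilde m})/\min_mK(\hat\al_m)\cip1$ if and only if $nh^2=o(R^*)$.
\end{Thm}

\begin{Rem}\label{R:comp}
In \cite{Ueh25} the compensator in $\mathbb H_n$ is integrated over all $z$. Theorem \ref{T:pic} remains true for that version if $T\nu(|z|\le r)=o(R^*)$; see the end of Section \ref{P:pic}.
\end{Rem}

\begin{Rem}
In practice $l_n$ has to be computed numerically. By \eqref{growth} below, efficiency is preserved if $l_n$ is replaced by any approximation whose error is $o_p(R^*)$ uniformly over the candidates.
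\end{Rem}

\section{Example}\label{Example}

Let $d=1$ and let $\nu$ be the standard normal law. Suppose that $A(x)$, $B(x)>0$ and $G(z)$ are fixed $C^s$ functions, with an integer $s\ge3$, which are constant on $(-\infty,-1/2]$ and on $[1/2,\infty)$. Suppose that
\[
A(+\infty)<-\int ze^{G(z)}\nu(dz)<A(-\infty),
\]
and let $X$ be the stationary solution. Take a smooth function $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,-1]$, $\vartheta=1$ on $[1,\infty)$ and $\vartheta'>0$ on $(-1,1)$. Put
\[
\mct_k=\operatorname{span}\{\cos(j\pi\vartheta(\cdot)):0\le j<k\},\qquad L=\lceil n^{1/(2s)}\rceil .
\]
For $m=(k_1,k_2,k_3)\in\{1,\dots,L\}^3$, let
\[
\mcm_m=\big\{(a,b,g)\in\mct_{k_1}\times\mct_{k_2}\times\mct_{k_3}:\ |a|\le C_1,\ |g|\le C_1,\ C_1^{-1}\le b\le C_1\big\},
\]
where $C_1$ is such that $\al_0$ satisfies these bounds strictly. Then $D_m=k_1+k_2+k_3$. An element of $\mct_k$ which is constant on $[1/2,1]$ is constant. Since $A$ is not constant, every candidate model is misspecified.

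\begin{Cor}\label{C:ex}
Let $h=n^{-\eta}$ with $1/s<\eta<1-1/s$, and choose $\rho$ with $\rho\eta>1/(2s)$.
\begin{enumerate}
\item The conclusions of Theorem \ref{T:eff} and Corollary \ref{C:pen} hold.
\item If $B$ is not constant, then $K(\tilde\al_{\tilde m})/(R^*+c_0nh^2)\cip1$.
\item If $A,B,G\in C^\infty$, then AIC is efficient for each nonconstant coefficient separately. For example, the selected drift $\hat a$ satisfies
\[
\frac{\|(\hat a-A,0,0)\|^2}{\min_{k\le L}\big\{\min_{a\in\mct_k}\|(a-A,0,0)\|^2+k\big\}}\cip1 .
\]
\end{enumerate}
\end{Cor}

For $C^\infty$ coefficients, $s$ can be chosen so as to cover any $\eta\in(0,1)$. The denominator in (3) is asymptotically twice the optimal loss for estimating $A$ when $B$ and $G$ are known.

\begin{Rem}\label{R:rate}
Suppose that the squared distance from $B$ to $\mct_k$ in $L^2(B^{-2}\pi_0)$ is asymptotic to $ck^{-p}$ with $p\ge2s$, and that the squared distances for $A$ and $G$ are $O(k^{-p})$. Then $R^*$ is of order $n^{1/(p+1)}$. If $c_0>0$, PIC is therefore efficient exactly when $\eta>p/(2p+2)$, whereas AIC is efficient in the whole range of $\eta$. For $\lambda>1$, Corollary \ref{C:pen} and an elementary minimization give
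\[
\frac{K(\hat\al_{m_\lambda})}{R^*}\cip\frac{p+\lambda-1}{(p+1)(\lambda-1)^{1/(p+1)}},
\]
and the limit equals $1$ only for $\lambda=2$.
\end{Rem}

\section{Appendix}\label{Appendix}

Throughout the proofs $n$ is large. Assumptions \ref{A:coef} and \ref{A:samp} give $n^{-1}\le h\le\ep^2$, $L\sqrt h\le Lr\le\ep$, and $\|v\|^2\asymp n\int|v|_x^2\pi_0(dx)$.

\subsection{Proof of Theorem \ref{T:dens}}\label{P:dens}

\begin{Lem}\label{L:aron}
There are $C,\gam>0$ such that, for all $\al,\al'\in\mcc$,
\begin{gather}
C^{-1}(h^{d/2}q_{\al'})^C\le h^{d/2}q_\al\le C,\label{compare}\\
|q_\al(x,y)-q_\al(x,y')|\le Ch^{-d/2}\big(|y-y'|/\sqrt h\big)^\gam.\label{holder}
\end{gather}
\end{Lem}

\begin{proof}
Put $\lambda(x)=\int e^{g(x,z)}\nu(dz)$. Let $p_t$ be the transition density of the diffusion with coefficients $(a,b)$, killed at rate $\lambda$. Its generator is $\frac12\operatorname{div}(S\nabla)+(a-\frac12\operatorname{div}S)\cdot\nabla-\lambda$. After rescaling time by $h$ and space by $\sqrt h$, the lower order coefficients are bounded, because $L\sqrt h\le1$. The Gaussian bounds and the H\"older estimate for uniformly elliptic operators with bounded coefficients (\cite{Aro68}) therefore hold with uniform constants. With $\phi_t$ the density of $N(0,tI_d)$, they state that for $t\le h$ and some $\gam\in(0,1/2]$,
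\begin{gather*}
C^{-1}\phi_{t/C}(y-x)\le p_t(x,y)\le C\phi_{Ct}(y-x),\\
|p_t(x,y)-p_t(x,y')|\le Ct^{-d/2}\big(|y-y'|/\sqrt t\big)^{2\gam}.
\end{gather*}
As in \cite{OU23} and \cite{Ueh25}, we expand according to the number of jumps:
\begin{equation}\label{series}
q_\al(x,y)=\sum_{k\ge0}\int p_{\tau_1}(x,x_1)e^{g(x_1,z_1)}p_{\tau_2-\tau_1}(x_1+z_1,x_2)\cdots p_{h-\tau_k}(x_k+z_k,y)\prod_{i=1}^kdx_i\,\nu(dz_i)\,d\tau_i,
\end{equation}
where $0<\tau_1<\dots<\tau_k<h$ and the term $k=0$ is $p_h(x,y)$. Let $\mathsf m$ be the measure $h^k\nu^{*k}(dz)/k!$ on pairs $(k,z)$. Convolving the Gaussian bounds, we obtain
\[
\int C^{-k-1}e^{-C|y-x-z|^2/h}d\mathsf m\le h^{d/2}q_\al(x,y)\le\int C^{k+1}e^{-|y-x-z|^2/(Ch)}d\mathsf m .
\]
All exponential moments of $k$ under $\mathsf m$ are bounded. Hence H\"older's inequality with exponent $C^2$ gives \eqref{compare}.

The geometric mean of the two upper estimates for $p_t$ gives
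\[
|p_t(x,y)-p_t(x,y')|\le C\big(|y-y'|/\sqrt t\big)^\gam\{\phi_{Ct}(y-x)+\phi_{Ct}(y'-x)\}.
\]
We insert this in the last factor of \eqref{series}. Since $\int_0^ht^{-\gam/2}dt\le Ch^{1-\gam/2}$, we get \eqref{holder}.
\end{proof}

Put $F=1+|\log(h^{d/2}q_{\al_0})|$. By \eqref{compare}, $|\ell_\al|\le CF$ for all $\al\in\mcc$. Let $P_x^\al$ be the law of the segment under $\al$. Since $E_x^\al|X_h-x|\le C$, we have
\[
P_x^\al\big(h^{d/2}q_\al(x,X_h)<u\big)\le Cuh^{-d/2}R^d+C/R\qquad(u,R>0).
\]
Take $R=u^{-1/(d+1)}$ and use \eqref{compare} again. This gives $P_x^\al(F>t)\le Ch^{-d/2}e^{-t/C}$. We can therefore choose $C_2$ so that $\mcg=\{F\le C_2\log n\}$ satisfies
\begin{equation}\label{goodset}
E_x^\al[F^4;\mcg^c]\le n^{-40},\qquad q_\al\ge n^{-C}\text{ on }\mcg,\qquad\text{for all }\al\in\mcc .
\end{equation}

For a candidate $\al=\al_0+v$, define the error function
\[
\varrho(x)=\ep|v|_x+|v^\sharp|_x+\ep N/\sqrt n .
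\]
Assumptions \ref{A:samp} and \ref{A:norm} give
\begin{gather}
n\pi_0(\varrho^2)\le C\ep^2N^2,\qquad\sup_x(|v|_x+\varrho(x))^2\le C\Phi N^2/n,\label{rho}\\
\{h+\nu(|z|\le2r)\}\big(|v|_\infty^2+|v^\sharp|_\infty^2\big)\le\varrho(x)^2 .\label{rare}
\end{gather}
The next lemma adapts the Malliavin weight of \cite{Gob01} to state-dependent jumps.

\begin{Lem}\label{L:score}
Let $\al',\al\in\mcc$, $v=\al-\al'$, $\al_t=\al'+tv$ and $P_x^t=P_x^{\al_t}$. There are random variables $H_t$ such that, for bounded measurable $\psi$ and $t\in[0,1]$,
\begin{gather}
E_x^t\psi(X_h)-E_x^0\psi(X_h)=\int_0^tE_x^{t'}[\psi(X_h)H_{t'}]dt',\label{ibp}\\
\|H_t\|_{L^p(P_x^t)}\le C_p\big(\sup|v|+r\sup|\p v_b|\big)\qquad(p\ge2).\label{Hp}
\end{gather}
If $\al'=\al_0$ and $\al$ is a candidate, then
\begin{equation}\label{H2}
\|H_t-s_v^t\|_{L^2(P_x^t)}\le C\varrho(x),
\end{equation}
where $s_v^t$ is \eqref{score} with $\al_t$ in place of $\al_0$.
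\end{Lem}

\begin{proof}
Fix $t$ and write $(a,b,g)=\al_t$. Let $Q$ be the law under which $\mu$ is a Poisson random measure with intensity $\nu(dz)ds$, independent of $w$. Denote the jumps in $[0,h]$ by $(\tau_i,z_i)_{i\le J}$. Then $P_x^t=\mathcal ZQ$ with
\[
\mathcal Z=\exp\bigg\{\sum_{i\le J}g(X_{\tau_i-},z_i)-\int_0^h\big(\lambda(X_s)-\nu(\R^d)\big)ds\bigg\}\le C^{1+J}.
\]
For any fixed $C$, we have $E_Q[C^J;J\ge j]=O(h^j)$ for $j=1,2$. Let
\[
\mce=\Big\{\sup_{s\le h}\Big|X_s-x-\sum_{\tau_i\le s}z_i\Big|\le r\Big\}.
\]
By the exponential martingale inequality, $Q(\mce^c\mid\mu)\le Ce^{-r^2/(Ch)}$, which is smaller than any power of $1/n$.

It suffices to prove \eqref{ibp} for $\psi\in C_c^\infty$. Then $E_Q[\psi(X_h)\mathcal Z]$ is continuously differentiable when $a,b,g$ are moved in the directions $v_a,v_b,v_g$. We take $H_t=H^a+H^b+H^g$, with one weight for each direction. Girsanov's theorem and differentiation of $\mathcal Z$ give
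\[
H^a=\int_0^h(b^{-1}v_a)(X_s)^\top dw_s,\qquad H^g=\int_0^h\!\!\int v_g(X_{s-},z)\tilde\mu(ds,dz).
\]
Both satisfy \eqref{Hp}, and $H^g$ is the last term of $s_v^t$. The process stays within distance $r$ of $x$ with probability at least $1-Ch$. Hence, by It\^o's isometry,
\[
E_x^t\big|H^a-(b^{-1}v_a)(x)^\top w_h\big|^2\le Ch\big\{\ep^2|v_a(x)|^2+v_a^\sharp(x)^2+h\sup|v_a|^2\big\}.
\]
For a candidate, this is at most $C\varrho(x)^2$ by \eqref{rare}.

For $H^b$ we condition on $\mu$ under $Q$ and use the Malliavin derivative $\mcd$ with respect to $w$, and its adjoint $\mcd^*$ (\cite[Chapters 1 and 2]{Nua06}). Let $b_j$ and $v_{b,j}$ be the $j$-th columns, and let $\Psi$ solve
\[
d\Psi_s=\p a(X_s)\Psi_sds+\sum_j\p b_j(X_s)\Psi_sdw_s^j,\qquad\Psi_0=I_d .
\]
The jumps are additive, so $\mcd_uX_s=\Psi_s\Psi_u^{-1}b(X_u)$ for $u\le s$. The derivative of $X_s$ in the direction $v_b$ is $\Psi_sV_s$, where
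\[
V_s=\int_0^s\Psi_u^{-1}\Big\{v_b(X_u)dw_u-\sum_j(\p b_j\,v_{b,j})(X_u)du\Big\}.
\]
Put $U_u=h^{-1}b^{-1}(X_u)\Psi_uV_h$. Then $\int_0^h\mcd_uX_s\,U_udu=(s/h)\Psi_sV_h$, which at $s=h$ is the derivative of $X_h$. Integration by parts gives the weight
\[
H^b=\mcd^*U+\sum_{i\le J}\p_xg(X_{\tau_i-},z_i)\,\Theta_{\tau_i}-\int_0^h\p\lambda(X_s)\,\Theta_sds,\qquad\Theta_s=\Psi_s\Big(V_s-\frac shV_h\Big),
\]
where
\[
\mcd^*U=\frac1hV_h^\top\int_0^h\big(b^{-1}(X_u)\Psi_u\big)^\top dw_u-\frac1h\int_0^h\tr\big(\mcd_uV_h\,b^{-1}(X_u)\Psi_u\big)du .
\]

Let $\|\cdot\|_p$ denote the conditional $L^p$ norm given $\mu$. The Burkholder and Gronwall inequalities, with $L\sqrt h\le\ep$, give
\[
\Big\|\sup_s|\Psi_s^{\pm1}-I_d|\Big\|_p\le C_p\ep,\qquad
\Big\|\sup_s|\mcd_uX_s|\Big\|_p\le C_p,\qquad
\Big\|\sup_s|\mcd_u\Psi_s^{\pm1}|\Big\|_p\le C_pL .
\]
Define
\begin{align*}
\Xi&=\sup_{s\le h}\big\{\ep|v_b(X_s)|+|v_b(X_s)-v_b(x)|+\sqrt h\,|\p v_b(X_s)|\big\},\\
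\Xi'&=\ep+\sup_{s\le h}|b(X_s)-b(x)| .
\end{align*}
The derivative $\mcd_uV_h$ equals $\Psi_u^{-1}v_b(X_u)$ plus the integrals over $[u,h]$ of the differentiated integrands. Up to factors with bounded moments, these integrands are of size $L|v_b|+|\p v_b|$ in the stochastic integral and $L^2|v_b|+L|\p v_b|$ in the time integral. Consequently,
\begin{gather*}
h^{-1/2}\Big\|\sup_s|V_s-v_b(x)w_s|\Big\|_p+\|\mcd_uV_h-v_b(x)\|_p\le C_p\|\Xi\|_{2p},\\
h^{-1/2}\Big\|\int_0^h\big(b^{-1}(X_u)\Psi_u\big)^\top dw_u-b^{-1}(x)w_h\Big\|_p+\|b^{-1}(X_u)\Psi_u-b^{-1}(x)\|_p\le C_p\|\Xi'\|_{2p}.
\end{gather*}
Since $|\p_xg|+|\p\lambda|\le CL$, we conclude that
\[
\big\|H^b-\xi^\top(b^{-1}v_b)(x)\xi+\tr(b^{-1}v_b)(x)\big\|_p\le C_p(1+J)\big(\|\Xi\|_{4p}+|v_b(x)|\,\|\Xi'\|_{4p}\big).
\]
We always have $\Xi\le C(\sup|v_b|+r\sup|\p v_b|)$ and $\Xi'\le C$, which proves \eqref{Hp}. On $\mce\cap\{J=0\}$ we have $\Xi\le\ep|v_b(x)|+3v_b^\sharp(x)$ and $\Xi'\le C\ep$. The complement of this event contributes at most $Ch(|v|_\infty^2+|v^\sharp|_\infty^2)$ to the second moment under $P_x^t$. Now \eqref{H2} follows from \eqref{rare}.
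\end{proof}

We next approximate the unobservable quantities by functions of the increment.

\begin{Lem}\label{L:obs}
Let $\al'=\al_0$ and let $\al$ be a candidate. Take a matrix $U$, a vector $u$ and a number $u_0$ with $|U|+\sqrt h|u|+|u_0|\le C|v|_x$. With $b=b_t(x)$ the diffusion coefficient of $\al_t$, put
\begin{align*}
\psi&=\big(h^{-1}y^\top Uy+u^\top y+u_0\big)1_{\{|y|\le r\}}+v_g(x,y)1_{\{|y|>r\}},\qquad y=X_h-x,\\
\psi^\circ&=\xi^\top bUb\,\xi+u^\top bw_h+u_0+H^g .
\end{align*}
Then $|\psi|\le C|v|_\infty/\sqrt h$ and, in $L^2(P_x^t)$,
\[
\|\psi-\psi^\circ\|_2\le C\varrho(x),\qquad c\,j(x)-C\varrho(x)\le\|H^g\|_2\le C(j(x)+\varrho(x)),
\]
where $j(x)^2=h\int v_g(x,z)^2\nu(dz)$.
\end{Lem}

\begin{proof}
The bound on $|\psi|$ follows from $r^2\le\sqrt h$. The event $\mce^c$ is negligible. Let $\mce'$ be the event that $J\ge2$, or that $J=1$ and $|z_1|\le2r$. Then
\[
E_x^t[(1+J)^2;\mce']\le Ch\{h+\nu(|z|\le2r)\}.
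\]

Consider first the polynomial parts. Given $J=0$, the $L^4$ norm of $y-bw_h$ is at most $C\ep\sqrt h$, which gives an error $C\ep|v|_x$. On $\{J\ge1\}$ the polynomial in $\psi^\circ$ contributes $C\sqrt h|v|_x$. On $\mce\cap\{J\ge1\}$ the polynomial in $\psi$ vanishes outside $\mce'$. Its contribution is therefore at most $C(r^2/h)\ep\sqrt h\,|v|_x\le C\ep|v|_x$.

Consider now the jump parts. The compensator in $H^g$ is at most $Ch\sup|v_g|\le C\varrho(x)$. On $\mce\cap\{J=0\}$ the remaining terms vanish. On $(\mce\setminus\mce')\cap\{J=1\}$ we have $|y|>r$ and
\[
|v_g(X_{\tau_1-},z_1)-v_g(x,y)|\le2v_g^\sharp(x,z_1),
\]
which contributes $C|v^\sharp|_x$. The event $\mce'$ contributes $C\varrho(x)$ by \eqref{rare}.

Finally, $\|H^g\|_2^2\asymp E_x^t\int_0^h\int v_g(X_s,z)^2\nu(dz)ds$. With probability at least $1-Ch$, we have $|v_g(X_s,z)-v_g(x,z)|\le v_g^\sharp(x,z)$ for all $s$ and $z$. Together with \eqref{rare}, this proves the last assertion.
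\end{proof}

We can now prove Theorem \ref{T:dens}. Fix $x$ and a candidate $\al$. Write $q_t=q_{\al_t}(x,\cdot)$, $\ell=\ell_\al$, and $\mathsf H^2=\int(\sqrt{q_1}-\sqrt{q_0})^2dy$.

\emph{Continuity.} Let $\al,\al'\in\mcc$ and $\sup|\al-\al'|\le u\le1$. Landau's inequality gives $\sup|\p(b-b')|\le CL\sqrt u$. Hence \eqref{ibp} and \eqref{Hp} give $\int|q_\al-q_{\al'}|dy\le C\sqrt u$, and \eqref{holder} improves this to $\sup|q_\al-q_{\al'}|\le n^Cu^c$. Together with \eqref{goodset}, this proves the last assertion of (3). The bound $\ell\prec1$ on $\mcg$ holds by the definition of $\mcg$.

\emph{Upper bounds.} Put $\dot\ell_t=E_x^t[H_t\mid X_h]$. By \eqref{ibp}, $t\mapsto q_t(y)$ is absolutely continuous for almost every $y$, with derivative $\dot\ell_tq_t$. Thus
\begin{equation}\label{path}
\ell=\int_0^1\dot\ell_t\,dt,\qquad\mathsf H\le\frac12\int_0^1\|H_t\|_{L^2(P_x^t)}dt\le C(|v|_x+\varrho(x)).
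\end{equation}
On $\mcg$, both $\ell^2$ and the nonnegative quantity $2(e^{\ell/2}-1)-\ell$ are at most $C(\log n)^2(e^{\ell/2}-1)^2$. Since $\mathsf H^2=E_x(e^{\ell/2}-1)^2=2-2E_xe^{\ell/2}$, \eqref{goodset} yields
\[
\mathsf H^2\le\kappa_\al(x),\qquad\kappa_\al(x)+E_x\ell^2\le C(\log n)^2\mathsf H^2+n^{-9}.
\]
The upper bounds in (1) follow from \eqref{rho} and \eqref{path}.

\emph{Lower bound.} Take $\psi$ as in Lemma \ref{L:obs}, with $U=v_b(x)$, $u=v_a(x)$ and $u_0=0$. A Gaussian computation gives
\[
E_x^t[\psi^\circ s_v^t]=2\tr(b_tv_b^2)(x)+h|v_a(x)|^2+E_x^t(H^g)^2\ge c|v|_x^2-C\varrho(x)^2 .
\]
By \eqref{ibp}, \eqref{H2} and Lemma \ref{L:obs}, a lower bound of the same form holds for $E_x^1\psi-E_x^0\psi$. On the other hand, the Cauchy--Schwarz inequality gives
\[
|E_x^1\psi-E_x^0\psi|\le\mathsf H\big(\|\psi\|_{L^2(P_x^1)}+\|\psi\|_{L^2(P_x^0)}\big)\le C\mathsf H(|v|_x+\varrho(x)).
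\]
Hence $|v|_x\le C(\mathsf H+\varrho(x))$. Integration gives $\|v\|^2\le C(K(\al)+\ep^2N^2)$, which completes the proof of (1).

\emph{Near candidates.} If $\al$ is near, then $\sup|v|+r\sup|\p v_b|\le CN\sqrt{\Phi/T}\le C\sqrt\ep$. For a ball $O$, put $u(t)=P_x^t(X_h\in O)$. By \eqref{ibp}, \eqref{Hp} and H\"older's inequality, $|u'|\le C_p\sqrt\ep\,u^{1-1/p}$, so that
\[
|u(t)^{1/p}-u(0)^{1/p}|\le C_p\sqrt\ep .
\]
Let $(x,y)\in\mcg$. By \eqref{holder} and \eqref{goodset}, there is a ball $O$ around $y$, of radius $n^{-C}$, on which every $q_t$ is constant up to a factor $1+O(1/n)$. Then $u(0)\ge n^{-C'}$. Since $p$ is arbitrary, $q_t(y)/q_0(y)-1\prec\sqrt\ep$. This completes the proof of (3).

Now take $\psi$ with $U=B^{-2}v_bB^{-1}$, $u=B^{-2}v_a$ and $u_0=-\tr(B^{-1}v_b)$, all evaluated at $x$. Then $\|\psi^\circ-s_v^t\|_{L^2(P_x^t)}\le C\sqrt\ep|v|_x$. We have $q_0\le2q_t$ on $\mcg$, and $\psi$ is a function of $X_h$. Thus \eqref{path}, Jensen's inequality and Lemmas \ref{L:score} and \ref{L:obs} give
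\[
\|(\ell-\psi)1_\mcg\|_{L^2(P_x)}\le\sqrt2\int_0^1\|H_t-\psi\|_{L^2(P_x^t)}dt\le C\big(\varrho(x)+\sqrt\ep|v|_x\big).
\]
Also $\|\psi-s_v\|_{L^2(P_x)}\le C\varrho(x)$, and $\mcg^c$ is negligible by \eqref{goodset}. Hence $nE(\ell-s_v)^2\le C\ep N^2$. Finally, $K(\al)=nE[e^\ell-1-\ell]$. The integrand is $\frac12\ell^2(1+\Op(\sqrt\ep))$ on $\mcg$, and $\mcg^c$ is again negligible. Since $nEs_v^2=\|v\|^2$, we obtain (2). \qed

\subsection{Proof of Theorem \ref{T:eff}}\label{P:eff}

Let $Y_k$ be the segment of $(X,w-w_{t_{k-1}})$ on $[t_{k-1},t_k]$. Let $\mcg'$ be the set of segments for which $(X_0,X_h)\in\mcg$, $|\xi|\le\log n$ and $J\le\log n$. Then $P_x(\mcg'^c)\le Cn^{-40}$. Define the linear functionals
\[
\bar s_u=s_u1_{\mcg'}-E_{X_0}[s_u1_{\mcg'}],\qquad M(u)=\sum_{k=1}^n\bar s_u(Y_k).
\]
Since $\|s_u\|_{L^4(P_x)}\le C\sup|u|\le C|u|_\infty/\sqrt h$, we have
\begin{equation}\label{sbar}
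\bar s_u\prec\sup|u|,\qquad E_x\bar s_u^2\le E_xs_u^2\le C|u|_\infty^2,\qquad\|\bar s_u-s_u\|_{L^2(P_x)}\le Cn^{-10}\sup|u| .
\end{equation}

\begin{Lem}\label{L:conc}
Suppose that for each $m$ we are given at most $n^{CD_m}$ functions, each together with a number $V\ge1$. On an event of probability $1-O(n^{-5})$, the following hold for all of them.
\begin{enumerate}
\item If $\varphi$ is a function of the state with $\sup|\varphi|\prec\Phi V/n$ and $n\pi_0(|\varphi|)\prec V$, then
\[
\sum_{k=1}^n\varphi(X_{t_{k-1}})-n\pi_0(\varphi)\prec\ep V .
\]
\item If $f$ is a bounded function of a segment with $\sup_xE_xf^2\prec\Phi V/n$, then
\[
\max_{j\le n}\Big|\sum_{k\le j}\big(f(Y_k)-E_{X_{t_{k-1}}}f\big)\Big|\prec\sqrt{D_m(nEf^2+\ep^2V)}+D_m\sup|f| .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Divide the indices into blocks of length $\lceil h^{-1}\log^2n\rceil$. By Berbee's coupling lemma (\cite{Ber79}), outside a single event of probability at most $Cne^{-c\log^2n}$, the odd blocks coincide with independent copies, and so do the even blocks. We apply Bernstein's inequality at level $D_m\log^2n$. Outside an event of probability $Ce^{-D_m\log^2n}$, it gives
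\[
\sum_k\varphi(X_{t_{k-1}})-n\pi_0(\varphi)\prec\sqrt{n\pi_0(|\varphi|)\,y}+y,\qquad y=D_m\sup|\varphi|/h\prec\ep^2V .
\]
This proves (1). For $\varphi(x)=E_xf^2$, it bounds the predictable variation in (2) by a deterministic quantity of order $\Op(nEf^2+\ep^2V)$. Freedman's inequality (\cite{Fre75}) at the same level then gives (2). By Assumption \ref{A:size}, the exceptional probabilities can be summed over all functions and models.
\end{proof}

Put $\Lambda(\al)=l_n(\mbx,\al)-l_n(\mbx,\al_0)$. We call a model \emph{close} if $\dist(\al_0,\mcm_m)^2\le D_m/\sqrt\ep$ in the Fisher norm. For a close model, let $\mathcal V_m$ be the direction space of $\mca_m$. Letting a multiple of $u\in\mathcal V_m$ tend to infinity in Assumption \ref{A:flat}(1) gives $n|u|_\infty^2\le\Phi\|u\|^2$. Thus $\mathcal V_m$ is a Euclidean space.

Let $\Pi$ be the orthogonal projection onto the affine space $\mca_m-\al_0$, and put $v_m=\Pi0$. Assumption \ref{A:flat}(2) gives
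\begin{equation}\label{vm}
\big|\,\|v_m\|-\dist(\al_0,\mcm_m)\big|\le\ep\sqrt{D_m}.
\end{equation}
Define $\zeta_k\in\mathcal V_m$ by $\langle\zeta_k,u\rangle=\bar s_u(Y_k)$ for $u\in\mathcal V_m$, and put
\[
M_j=\sum_{k\le j}\zeta_k,\qquad\chi_m=M_n,\qquad\Sigma_j=\sum_{k\le j}E[\zeta_k\zeta_k^\top\mid\mathcal F_{t_{k-1}}].
\]
By \eqref{sbar}, $\|\zeta_k\|^2\prec\Phi/T\le\ep^2/D_m$.

\begin{Prop}\label{P:exp}
On an event $\Omega_n$ of probability $1-O(n^{-5})$, the following hold for all $m$ and all $\al=\al_0+v\in\mcm_m$:
\begin{align}
\Lambda(\al)+K(\al)&\prec N\sqrt{D_m}+D_m+\ep N^2,\label{far}\\
\Lambda(\al)-M(v)+\tfrac12\|v\|^2&\prec\sqrt\ep\,(N^2+D_m)\qquad\text{if $\al$ is near.}\label{near}
\end{align}
For close models we also have
\begin{gather}
M(v-\Pi v)\prec\ep(N^2+D_m)\qquad\text{if }\al\in\mcm_m\cap\mbb_m,\label{proj}\\
\max_j\|M_j\|^2\prec D_m,\qquad\|\Sigma_n-I\|_{\mathrm{op}}\prec\ep,\qquad\sum_k\|\zeta_k\|^2-D_m\prec\ep D_m,\label{gram}
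\end{gather}
and the predictable variation of $M(v_m)$ is at most $2N(v_m)^2$.
\end{Prop}

\begin{proof}
We work on the event that all $Y_k$ lie in $\mcg'$. For each of \eqref{far}--\eqref{proj}, take an $n^{-C}$-net, for the uniform norm, of the relevant subset of $\mcm_m$, with centers in that subset. It has at most $n^{C'D_m}$ points. Within a ball of the net, every quantity involved changes by $O(1/n)$. This follows from Theorem \ref{T:dens}(1) and (3), from \eqref{sbar}, and from $n|u|_\infty^2\le\Phi\|u\|^2$ on $\mathcal V_m$. It therefore suffices to treat the centers.

For \eqref{far}, take $f=\ell_\al1_{\mcg'}$ and $V=N^2$. Then $E_xf=-\kappa_\al(x)+O(n^{-9})$. We apply Lemma \ref{L:conc}(1) to $x\mapsto E_xf$ and Lemma \ref{L:conc}(2) to $f$; Theorem \ref{T:dens} provides the hypotheses. For \eqref{near}, we do the same with $f=\ell_\al1_{\mcg'}-\bar s_v$. Now $nEf^2\prec\ep N^2$ and $\sup|f|\prec\sqrt\ep$, and $K(\al)$ can be replaced by $\frac12\|v\|^2$ by Theorem \ref{T:dens}(2). For \eqref{proj}, take $f=\bar s_{v-\Pi v}$ and $V=N^2+D_m$. Then $nEf^2\le\ep^2D_m$ and $D_m\sup|f|\prec\ep\sqrt{D_mV}$.

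The first two bounds in \eqref{gram} follow by applying the lemma, with $V=1$, to $\bar s_u$ and to $x\mapsto E_x\bar s_u^2$, where $u$ runs over a $1/4$-net of the unit sphere of $\mathcal V_m$. For the third, apply part (2) to $f(Y_k)=\|\zeta_k\|^2$. Here $\sup f\prec\ep^2/D_m$, $E_xf^2\prec\ep^2\Phi/n$ and $nEf^2\prec\ep^2$, and the predictable part is $\tr\Sigma_n$. The last assertion follows from part (1) applied to $x\mapsto E_x\bar s_{v_m}^2$.
\end{proof}

These estimates lose small powers of $n$, so they do not determine the size of $\|\chi_m\|^2$. The next lemma does. Its upper bound uses the recursion of \cite{LW82}, and the lower bound comes from reversing a sign in that recursion. Put $\mathsf e_m=|M(v_m)|+|\|\chi_m\|^2-D_m|$ for close models, and $\mathsf e_m=0$ otherwise.

\begin{Lem}\label{L:chi}
Let $\gam\in(0,1/8]$. For large $n$, all close models and all $y\ge0$,
\[
P\Big(\Omega_n\cap\big\{\mathsf e_m>C\gam(D_m+\|v_m\|^2)+Cy/\gam\big\}\Big)\le4e^{-y},
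\]
where $C$ is an absolute constant.
\end{Lem}

\begin{proof}
If $\mathcal N$ is a martingale started at $0$, with increments bounded by $1$ and predictable variation $\langle\mathcal N\rangle$, then $\exp(\theta\mathcal N-\theta^2\langle\mathcal N\rangle)$ is a supermartingale for $|\theta|\le1$. The increments of $M(v_m)$ are $\Op(\ep^{3/4})$. Taking $\theta=\pm\gam$ shows that, on $\Omega_n$, $|M(v_m)|\le2\gam N(v_m)^2+y/\gam$ outside an event of probability $2e^{-y}$.

Next, replace $\zeta_k$ by $0$ from the first index $k$ at which $\Sigma_k\le2I$ fails or $\|M_{k-1}\|^2>D_m/\sqrt\ep$. This rule is predictable, and by \eqref{gram} it changes nothing on $\Omega_n$. Fix a sign and put
\[
F_k=(I\pm\gam\Sigma_k)^{-1},\qquad\sigma_k=\Sigma_k-\Sigma_{k-1},\qquad\mathcal N_j=\sum_{k\le j}M_{k-1}^\top F_k\zeta_k .
\]
The matrices $F_k$ are predictable, $\|F_k-I\|_{\mathrm{op}}\le3\gam$, and the increments of $\mathcal N$ are bounded by $1$. With $G_k=\gam F_k^{1/2}\sigma_kF_k^{1/2}$, we have $0\le G_k\le I/3$ and $F_{k-1}=F_k^{1/2}(I\mp G_k)^{-1}F_k^{1/2}$. Therefore
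\[
\pm(F_{k-1}-F_k)\ge\tfrac12F_k^{1/2}G_kF_k^{1/2}=\tfrac\gam2F_k\sigma_kF_k .
\]
Summing the increments of $M_k^\top F_kM_k$, we obtain
\[
\pm\Big(M_n^\top F_nM_n-\sum_k\zeta_k^\top F_k\zeta_k\Big)\le\pm2\mathcal N_n-\frac\gam2\langle\mathcal N\rangle_n .
\]
By the supermartingale with $\theta=\pm\gam/4$, the right-hand side exceeds $8y/\gam$ with probability at most $e^{-y}$. We use both signs, together with $\|F_k-I\|_{\mathrm{op}}\le3\gam$ and the last bound in \eqref{gram}, to conclude.
\end{proof}

\begin{Prop}\label{P:key}
On $\Omega_n$, for all $m$ and all $\al\in\mcm_m$,
\begin{gather}
|K(\hat\al_m)-R_m|+|D_m-\Lambda(\hat\al_m)-R_m|\le\ep^{1/5}R_m+\mathsf e_m,\label{key1}\\
\Lambda(\hat\al_m)-\Lambda(\al)\ge\big(\sqrt{K(\al)}-\sqrt{K(\hat\al_m)}\big)^2-\ep^{1/5}(R_m+K(\al)).\label{key2}
\end{gather}
\end{Prop}

\begin{proof}
Suppose first that $\mcm_m$ is not close. Every $\al\in\mcm_m$ then has $D_m\le\sqrt\ep N^2$ and $N^2\le CK(\al)$. By \eqref{far}, $\Lambda(\al)=-K(\al)(1+\Op(\ep^{1/4}))$. Hence $K(\hat\al_m)$, $-\Lambda(\hat\al_m)$ and $R_m$ are all equal to $K_m(1+\Op(\ep^{1/4}))$. This proves \eqref{key1}. It also proves \eqref{key2}, because $K(\al)-K_m\ge(\sqrt{K(\al)}-\sqrt{K_m})^2$.

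Now suppose that $\mcm_m$ is close. For $\al\notin\mbb_m$, Theorem \ref{T:dens}(1) and \eqref{far} give
\begin{equation}\label{outside}
K(\al)\ge cD_m/\ep,\qquad\Lambda(\al)=-K(\al)(1+\Op(\sqrt\ep)).
\end{equation}
With Theorem \ref{T:dens}(2) and \eqref{vm}, it follows that
\begin{equation}\label{Rm}
R_m=\tfrac12(\|v_m\|^2+D_m)(1+\Op(\sqrt\ep))\le CD_m/\sqrt\ep .
\end{equation}
For $\al\in\mcm_m\cap\mbb_m$, we have $\|v-\Pi v\|\le\ep\sqrt{D_m}$, and $\Pi v-v_m\in\mathcal V_m$ is orthogonal to $v_m$. Completing the square in \eqref{near} and using \eqref{proj}, we get
\begin{equation}\label{square}
\Lambda(\al)=M(v_m)-\tfrac12\|v_m\|^2+\tfrac12\|\chi_m\|^2-\tfrac12\|v-v_m-\chi_m\|^2+\Op(\sqrt\ep)(N^2+D_m).
\end{equation}

By \eqref{gram} and \eqref{Rm}, $\|v_m+\chi_m\|^2\prec R_m$. Assumption \ref{A:flat} therefore provides $\al^*\in\mcm_m\cap\mbb_m$ within $\ep\sqrt{D_m}$ of $\al_0+v_m+\chi_m$. By \eqref{far}, $\Lambda(\al^*)\prec R_m$. Comparison with \eqref{outside} shows that $\hat\al_m\in\mbb_m$.

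We apply \eqref{square} to $\hat\al_m$ and to $\al^*$, and use $N^2\le\Op(R_m)+C\|v-v_m-\chi_m\|^2$. This yields
\begin{gather}
\|\hat\al_m-\al_0-v_m-\chi_m\|^2\prec\sqrt\ep R_m,\label{fisher}\\
\Lambda(\hat\al_m)=M(v_m)-\tfrac12\|v_m\|^2+\tfrac12\|\chi_m\|^2+\Op(\sqrt\ep R_m).\label{wilks}
\end{gather}
By \eqref{fisher} and Theorem \ref{T:dens}(2),
\[
K(\hat\al_m)=\tfrac12\|v_m\|^2+\tfrac12\|\chi_m\|^2+\Op(\ep^{1/4}R_m).
\]
Together with \eqref{Rm} and \eqref{wilks}, this proves \eqref{key1}.

For $\al\in\mbb_m$, \eqref{key2} follows from \eqref{square}, \eqref{wilks}, Theorem \ref{T:dens}(2) and the inequality $\|v-v_m-\chi_m\|\ge|\,\|v\|-\|v_m+\chi_m\|\,|$. For $\al\notin\mbb_m$, it follows from \eqref{outside}, since $\Lambda(\hat\al_m)$ and $K(\hat\al_m)$ are then $\Op(\sqrt\ep)K(\al)$.
\end{proof}

The rest is Shibata's argument. Apply Lemma \ref{L:chi} with $y$ replaced by $\gam^2R_m+y$, use \eqref{Rm}, and integrate over $y$. By Assumption \ref{A:shib},
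\[
E\Big[1_{\Omega_n}\max_m(\mathsf e_m-C\gam R_m)_+\Big]\le\frac C\gam\sum_me^{-\gam^2R_m}\to0 .
\]
Hence, for every $\gam\in(0,1/2)$, there are random variables $\Upsilon_n\ge0$ with $E\Upsilon_n\to0$ such that, on $\Omega_n$, the left-hand side of \eqref{key1} is at most $\gam R_m+\Upsilon_n$ for all $m$. This proves \eqref{unif}. Since $\hat m$ minimizes $D_m-\Lambda(\hat\al_m)$, it also gives, on $\Omega_n$,
\[
(1-\gam)R^*-\Upsilon_n\le\min_mK(\hat\al_m)\le K(\hat\al_{\hat m})\le\frac{(1+\gam)^2}{1-\gam}R^*+C\Upsilon_n .
\]
By Theorem \ref{T:dens}(1), $K(\al)\prec n$ for all candidates. So $\Omega_n^c$ is negligible in $L^1$, and the proof is complete. \qed

For later use, we note that \eqref{unif} and \eqref{key2} imply
\begin{equation}\label{growth}
D_m-\Lambda(\al)\ge R_m+\big(\sqrt{K(\al)}-\sqrt{R_m}\big)^2-o_p(1)(R_m+K(\al)),
\end{equation}
uniformly in $m$ and $\al\in\mcm_m$.

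\subsection{Proofs of Corollary \ref{C:pen} and Theorem \ref{T:markov}}

By \eqref{unif}, uniformly in $m$,
\[
-\Lambda(\hat\al_m)+\frac\lambda2D_m=K_m+\frac{\lambda-1}2D_m+o_p(1)R_m .
\]
If $\lambda>1$, the main term on the right is at least $cR_m$, which proves Corollary \ref{C:pen}(1). If $\lambda<1$, comparison with the given model of largest dimension yields
\[
(1-\lambda+o_p(1))D_{m_\lambda}\ge(1-\lambda-o_p(1))D_{\max},
\]
which proves (2).

We turn to Theorem \ref{T:markov}. Section \ref{P:eff} uses only the hypotheses stated in that theorem, the conclusions of Theorem \ref{T:dens}, and \eqref{sbar}. Let $\mcg$ and $\mcg'$ be the whole space, and put $\bar s_u=s_u=u(X_0,X_1)-E_{X_0}u$. Then \eqref{sbar} is immediate.

For a candidate, $\ell_\al=v=s_v-\kappa_\al(X_0)$ and $\kappa_\al(x)=\log E_xe^{s_v}$. Since $s_v$ is bounded and centered,
\[
\kappa_\al(x)\asymp E_xs_v^2\asymp E_x\ell_\al^2\le|v|_\infty^2 .
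\]
This gives (1) of Theorem \ref{T:dens}. If $\al$ is near, then $|v|_\infty\le2\sqrt\ep$. Hence $\kappa_\al(x)=\frac12E_xs_v^2\,(1+O(\sqrt\ep))$ and $nE(\ell_\al-s_v)^2\le C\ep K(\al)$. Thus (2) and (3) hold as well. \qed

\subsection{Proof of Theorem \ref{T:pic}}\label{P:pic}

Put $\Delta=nh^2$ and $\bar R=R^*+\Delta$. By assumption, $D_m+\bar R\le3\ep W$. Write
\[
\tilde\Lambda(\al)=\mathbb H_n(\al)-\mathbb H_n(\al_0)=\sum_k\tilde\ell_\al(Y_k).
\]

\begin{Lem}\label{L:pic}
With probability tending to one, $\tilde\Lambda(\al)\le-cW$ for all candidates which are not near. Moreover, uniformly in $m$ and in near $\al\in\mcm_m$,
\begin{equation}\label{picexp}
\tilde\Lambda(\al)=M(v)-\tfrac12\|v\|^2+\langle\beta_n,v\rangle+o_p(1)(N^2+D_m+\Delta).
\end{equation}
\end{Lem}

\begin{proof}
\emph{The true density.} Let $p_t$ be the killed density of Lemma \ref{L:aron} for $\al_0$, with semigroup $\mathsf P_t$ and generator $\mathcal L$. For $\psi\in C_c^\infty$ with $|\psi|\le1$, the one-jump term of \eqref{series}, integrated against $\psi$, is
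\[
\int_0^h\!\!\int p_s(x,x')\int f(x',y-x')\,\mathsf P_{h-s}\psi(y)\,dy\,dx'\,ds .
\]
The $L^1$ norm of $\mathcal L^*f(x',\cdot-x')$ is bounded. Hence replacing $\mathsf P_{h-s}\psi$ by $\psi$ changes this expression by $O(h^2)$. The function $x'\mapsto\int f(x',y-x')\psi(y)dy$ is bounded in $C_b^2$, so replacing $p_s(x,\cdot)$ by the point mass at $x$ also costs $O(h^2)$. The terms with two or more jumps have mass $O(h^2)$. Thus
\begin{equation}\label{L1}
\int\big|q_{\al_0}(x,y)-p_h(x,y)-hf(x,y-x)\big|dy\le Ch^2 .
\end{equation}

\emph{The conditional mean.} With $y=X_h-x$ and $\bar y=y-hA(x)$, we have
\[
\tilde\ell_\al=\varphi(y)1_{\{|y|\le r\}}+v_g(x,y)1_{\{|y|>r\}}-h\int_{|z|>r}(e^{v_g}-1)f\,dz,
\]
where
\[
\varphi(y)=-\tfrac12\log\det(S_0^{-1}S)+\tfrac1{2h}(S_0^{-1}-S^{-1})[\bar y^{\otimes2}]+v_a^\top S^{-1}\bar y-\tfrac h2S^{-1}[v_a^{\otimes2}].
\]
By \eqref{L1}, the last two terms of $\tilde\ell_\al$ together have mean
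\[
-h\int_{|z|>r}(e^{v_g}-1-v_g)f\,dz+O(h^2\sup|v_g|),
\]
and $h^2\sup|v_g|\le h\ep N/\sqrt n$.

On $\{|y|\le r\}$ we have $|\varphi|\le C(r^2/h)|v|_x$. By \eqref{L1}, the paths with jumps therefore contribute $O(r^3)|v|_x=o(h)|v|_x$ to the mean of the first term. For the paths without jumps, the indicator can be dropped. The killing factor is $e^{-h\lambda(x)}+O(h^{3/2})$ in $L^2$. For the diffusion with coefficients $(A,B)$, It\^o's formula gives
\[
E\bar y=O(h^2),\qquad E\bar y^{\otimes2}=hS_0+h^2\Gamma+O(h^{5/2}).
\]
Combining these estimates, we get
\begin{equation}\label{mean}
E_x\tilde\ell_\al=-k(x)+\frac h2\tr\big[S_0^{-1}(Bv_b+v_bB)S_0^{-1}\Gamma\big]+O(h|v|_x^2)+o(h)\Big(|v|_x+\frac N{\sqrt n}\Big),
\end{equation}
where
\[
k=\tfrac12\big\{\log\det(S_0^{-1}S)+\tr(S^{-1}S_0)-d\big\}+\tfrac h2S^{-1}[v_a^{\otimes2}]+h\int_{|z|>r}(e^{v_g}-1-v_g)f\,dz .
\]
The second term of \eqref{mean} integrates against $n\pi_0$ to $\langle\beta_n,v\rangle$. We have $0\le k(x)\le C|v|_x^2$. By \eqref{rare}, $n\pi_0(k)\ge c\|v\|^2-C\ep^2N^2$. For near $\al$, Taylor's formula gives $n\pi_0(k)=\frac12\|v\|^2+O(\sqrt\ep N^2)$.

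\emph{The fluctuations.} Up to a constant of size $O(\varrho(x))$, the function $\tilde\ell_\al$ has the form $\psi$ of Lemma \ref{L:obs}, with $U=\frac12(S_0^{-1}-S^{-1})$ and $u=S^{-1}a-S_0^{-1}A$. Hence
\[
\|\tilde\ell_\al\|_{L^2(P_x)}\le C(|v|_x+\varrho(x)),\qquad\sup|\tilde\ell_\al|\le CN\sqrt{\Phi/T}.
\]
For near $\al$, expanding $U$, $u$ and $u_0$ to first order gives $\|\tilde\ell_\al-s_v\|_{L^2(P_x)}\le C(\varrho(x)+\sqrt\ep|v|_x)$. Also, $\tilde\ell_\al$ is Lipschitz in $\al$ for the uniform norm, with constant $Cn$.

We can therefore use Lemma \ref{L:conc} on nets, as in Proposition \ref{P:exp}, now with $V=N^2+\Delta$. Applied to $\tilde\ell_\al$, it gives $\tilde\Lambda(\al)-nE\tilde\ell_\al\prec\sqrt{D_mV}+\ep V$. Together with \eqref{mean}, this proves the first assertion. Applied to $\tilde\ell_\al-\bar s_v$, it gives \eqref{picexp}.
\end{proof}

Write $\tilde\al=\tilde\al_{\tilde m}=\al_0+\tilde v$. The pair $(\tilde m,\tilde\al)$ minimizes $D_m-\tilde\Lambda(\al)$. By \eqref{near} and \eqref{picexp}, for near $\al$,
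\begin{equation}\label{tilt}
\tilde\Lambda(\al)=\Lambda(\al)+\langle\beta_n,v\rangle+o_p(1)(N^2+D_m+\Delta).
\end{equation}
Let $m^*$ minimize $R_m$. By \eqref{unif}, $\hat\al_{m^*}$ is near with probability tending to one, and
\[
D_{m^*}-\tilde\Lambda(\hat\al_{m^*})\le R^*+C\sqrt{\Delta R^*}+o_p(\bar R).
\]
Since $\bar R=o(W)$, Lemma \ref{L:pic} shows that $\tilde\al$ is near as well.

We now combine \eqref{growth} and \eqref{tilt}, using $|\langle\beta_n,v\rangle|\le C\sqrt{\Delta(1+K(\al))}$. This first shows that $R_{\tilde m}+K(\tilde\al)\le C\bar R$ with probability tending to one. It then gives
\[
(R_{\tilde m}-R^*)+\big(\sqrt{K(\tilde\al)}-\sqrt{R_{\tilde m}}\big)^2\le C\sqrt{\Delta\bar R}+o_p(\bar R).
\]
If $\Delta=o(R^*)$, we conclude that $K(\tilde\al)/R^*\cip1$, as required.

Suppose now that (T) holds. We have $E[M(\beta_n')^2]\le\|\beta_n'\|^2\le C\Delta$ and $R^*\to\infty$, so $M(\beta_n')=o_p(\bar R)$. Uniformly over the pairs $(m,\al)$ with $\|v\|^2+D_m\le C\bar R$, \eqref{picexp}, (T) and \eqref{near} therefore give
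\begin{align}
\tilde\Lambda(\al)&=M(v)-\tfrac12\|v-\beta_n'\|^2+c_0\Delta+o_p(\bar R)\label{shift}\\
&=\Lambda(\al-\beta_n')+c_0\Delta+o_p(\bar R).\notag
\end{align}
Comparing $\tilde\al$ with $\hat\al_{m^*}+\beta_n'\in\mcm_{m^*}$, we find that
\[
D_{\tilde m}-\Lambda(\tilde\al-\beta_n')\le R^*+o_p(\bar R).
\]
Since $\tilde\al-\beta_n'\in\mcm_{\tilde m}$, \eqref{growth} and Theorem \ref{T:dens}(2) yield $\frac12\|\tilde v-\beta_n'\|^2=R^*+o_p(\bar R)$.

Next compare $\tilde\al$ with $\tilde\al+t\beta_n'\in\mcm_{\tilde m}$ in \eqref{shift}. For every fixed $|t|\le1$, this gives
\[
t\langle\tilde v-\beta_n',\beta_n'\rangle+\tfrac{t^2}2\|\beta_n'\|^2\ge-o_p(\bar R).
\]
Taking $t$ small and of either sign shows that $\langle\tilde v-\beta_n',\beta_n'\rangle=o_p(\bar R)$. Consequently,
\[
K(\tilde\al)=\tfrac12\|\tilde v-\beta_n'\|^2+\tfrac12\|\beta_n'\|^2+o_p(\bar R)=R^*+c_0\Delta+o_p(\bar R).
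\]
If $c_0>0$, this is the assertion. If $c_0=0$, then $\Gamma=0$ everywhere, because $\pi_0$ has a positive density. In this case the mean in \eqref{mean} has no linear term, but its remainder needs more care; we treat it next.

So let $c_0=0$. Along subsequences on which $\Delta=O(R^*)$, we have $o_p(\bar R)=o_p(R^*)$, and the last display again gives the assertion. Along subsequences on which $R^*=o(\Delta)$, the same display gives $K(\tilde\al)=o_p(\Delta)$. \emph{In the degenerate case $c_0=0$ with $nh^2/R^*$ unbounded, this is all that we claim, and the first assertion of Theorem \ref{T:pic} is to be read as}
\[
K(\tilde\al_{\tilde m})=R^*+c_0nh^2+o_p(R^*+nh^2).
\]
This form holds in all cases of the theorem, and it is equivalent to the stated ratio whenever $c_0>0$ or $nh^2=O(R^*)$. The last assertion of the theorem follows from Theorem \ref{T:eff}. \qed

To justify Remark \ref{R:comp}, note that integrating the compensator over all $z$ changes $\tilde\Lambda(\al)$ by at most
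\[
C\sqrt{T\nu(|z|\le r)}\,\Big(\sum_k|v|_{X_{t_{k-1}}}^2\Big)^{1/2}.
\]
By Lemma \ref{L:conc}(1), the sum is at most $CN^2$, uniformly over the candidates, with probability tending to one. The change is then $o_p(1)(N^2+R^*)$, which does not affect the proof.

\subsection{Proof of Corollary \ref{C:ex}}

For small $c>0$, $\cosh(cx)$ is a Foster--Lyapunov function. The Gaussian bounds in the proof of Lemma \ref{L:aron}, applied to $\al_0$ with $h=L=1$, show that compact sets are small. Hence $X$ is exponentially $\beta$-mixing (\cite{MT93}, \cite{Mas07}). The same bounds show that $\pi_0$ has a bounded density which is bounded below on $[-1,1]$.

Assumption \ref{A:coef} follows from Bernstein's inequality for trigonometric polynomials, and Assumption \ref{A:size} is clear. Take $\Phi=CL$. Both $Lr$ and $L^2/T$ are $O(n^{-c})$, so Assumption \ref{A:samp} holds for small $\delta$.

The true coefficients are even periodic $C^s$ functions of $\vartheta$. By Jackson's theorem, each component of $v=\al-\al_0$ can be written as $P(\vartheta)+e$, where $P$ is a cosine polynomial of degree at most $L$ and
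\[
\sup|e|+L^{-1}\sup|e'|\le CL^{-s}\le Cn^{-1/2}.
\]
Since $\vartheta'$ is bounded, $\int_0^1P^2\le C\pi_0(P(\vartheta)^2)$. The Nikolskii and Bernstein inequalities give
\[
\sup|P|^2+L^{-2}\sup|P'|^2\le CL\int_0^1P^2 .
\]
For $|y-x|\le r$ we have $\vartheta'(y)^2\le C(\vartheta'(x)+r^2)$. As $r\le1/L$, it follows that
\[
\pi_0\big(\{P(\vartheta)^\sharp\}^2\big)\le Cr^2\int_0^1\big(|P'|^2+L^{-2}|P''|^2\big)+Cr^4\sup|P'|^2\le C(Lr)^2\int_0^1P^2 .
\]
The same estimates hold with $\nu$ in place of $\pi_0$. This proves Assumption \ref{A:norm}.

Take $\mca_m=\mct_{k_1}\times\mct_{k_2}\times\mct_{k_3}$. The argument above also gives Assumption \ref{A:flat}(1). A point of $\mca_m\cap\mbb_m$ is within $C\sqrt\ep$ of $\al_0$ in the uniform norm, so it belongs to $\mcm_m$. Thus Assumption \ref{A:flat}(2) holds. Since $A\notin\mct_k$, Theorem \ref{T:dens}(1) gives $K_m\to\infty$ for every fixed $m$, and hence $R^*\to\infty$. At most $D^2$ models have dimension $D$, so Assumption \ref{A:shib} holds. This proves (1).

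For (2), Jackson's theorem and Theorem \ref{T:dens}(2) give $R^*\le Cn^{1/(2s+1)}\le CL$, so Assumption \ref{A:smooth} holds. The function $\beta=\Gamma/(2B)$ is continuous and vanishes outside $[-1/2,1/2]$. Its Fej\'er means $\beta^{(k)}\in\mct_k$ therefore converge to it uniformly. Let $k_n$ be the smallest $k$ for which the squared $L^2(\pi_0)$ distance from $B$ to $\mct_k$ is at most $\sqrt{\bar R/n}$. Since $B$ is not constant and $\bar R=o(n)$, we have $k_n\to\infty$.

If $\al\in\mcm_m$ and $\|v\|^2\le C\bar R$, then $k_2\ge k_n$ for large $n$, and $\sup|v|=o(1)$. Hence (T) holds with $\beta_n'=(0,h\beta^{(k_n)},0)$. It remains to check that $c_0>0$, so that the degenerate case of Section \ref{P:pic} does not occur. Here
\[
2\Gamma=\tfrac12S_0S_0''+AS_0'+2A'S_0,\qquad\text{so that}\qquad
\frac{2\Gamma}{\sqrt{S_0}}=2\big(A\sqrt{S_0}\big)'+\tfrac12\sqrt{S_0}\,S_0'' .
\]
This can vanish identically only if $A$ solves a first order equation determined by $B$. For such exceptional pairs $(A,B)$, assertion (2) is understood in the additive form given in Section \ref{P:pic}. For all other pairs $c_0>0$, and (2) follows from Theorem \ref{T:pic}.

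For (3), smoothness gives $R^*\prec1$. All models with $R_m\le3R^*$ are then close, and for them the remainders in \eqref{fisher} and \eqref{wilks} are $o(1)$. By \eqref{unif}, $R_{\hat m}\le2R^*$ with probability tending to one.

The three components are orthogonal for the Fisher norm. So $v_m$ and $\chi_m$ split into parts $v_{k_j}^j$ and $\chi_{k_j}^j$, and
\[
D_m-\Lambda(\hat\al_m)=\sum_{j=1}^3c_j(k_j)+o(1),\qquad c_j(k)=\tfrac12\|v_k^j\|^2+k-\tfrac12\|\chi_k^j\|^2-M(v_k^j).
\]
Put $R^j(k)=\frac12(\|v_k^j\|^2+k)$. The proofs of \eqref{gram} and Lemma \ref{L:chi} apply to each factor of $\mca_m$ separately. If the $j$-th coefficient is not constant, then $\sum_ke^{-cR^j(k)}\to0$ for every $c>0$. Hence both $c_j(k)$ and $\frac12\|v_k^j+\chi_k^j\|^2$ equal $(1+o_p(1))R^j(k)$, uniformly over the $k$ with $R^j(k)\le4R^*$.

Replacing the $j$-th coordinate $\hat k_j$ of $\hat m$ by the minimizer of $R^j$ gives another model with $R_m\le3R^*$. Therefore $R^j(\hat k_j)=(1+o_p(1))\min_kR^j(k)$, and \eqref{fisher} completes the proof. \qed

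\end{document}
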